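\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sct}{\mathsf s}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Optimal Information Ratio for Bipartite Secret Sharing on Four Families of Staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secret sharing scheme lets qualified sets of participants recover a secret and hides it from all other sets.
Its storage cost is measured by the information ratio, the size of the largest share divided by the size of the secret.
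In a bipartite access structure the participants form two classes, and qualification depends only on how many members of each class are present.
The minimal qualified pairs of counts form a staircase.

Csirmaz, Mat\'u\v{s} and Padr\'o computed the Shannon lower bound on the information ratio for staircases with one step, for certain staircases of height one, and for regular staircases with equal width and height.
Matching schemes were known only in special cases.
We give matching linear schemes for all three kinds.
In particular, square steps of side $w$ give the optimal ratio $2-1/w$ for every number $m\ge2$ of steps.
We also determine the optimal ratio of the structure $\lfloor i/w\rfloor+\lfloor j/h\rfloor\ge m$ for all $w$, $h$ and $m$, using a new lower bound and two schemes built on curves in $\PP^1\times\PP^1$.
\end{abstract}

\section{Introduction}

Secret sharing, introduced by Shamir~\cite{Shamir} and Blakley~\cite{Blakley}, protects stored data against both loss and disclosure.
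A dealer gives one share to each participant, and an \emph{access structure} $\Gamma$ lists the sets that may recover the secret.
For threshold structures, each share can be as short as the secret.
When the participants have different roles, longer shares are usually unavoidable, and one would like to know how much longer they must be.

Three quantities are attached to this question.
The \emph{optimal information ratio} $\sigma(\Gamma)$ is the infimum of the information ratio over all schemes, and $\lambda(\Gamma)$ is the infimum over linear schemes.
The \emph{Shannon complexity} $\kappa(\Gamma)$ is the best lower bound that follows from the Shannon inequalities~\cite{MP}.
Always $\kappa\le\sigma\le\lambda$, and the first inequality can be strict~\cite{BLP}.
Computing $\kappa$ therefore does not determine the optimal share size.

The simplest structures beyond thresholds are the \emph{bipartite} ones, which have two classes of interchangeable participants.
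Padr\'o and S\'aez~\cite{PS} characterized the ideal bipartite structures and gave bounds for the others.
Metcalf-Burton~\cite{MB} found the optimal ratio of the king-and-pawns structures.
Farr\`as, Metcalf-Burton, Padr\'o and V\'azquez~\cite{FMPV} expressed $\kappa$ as a linear program on a planar grid.
They also determined $\sigma$ for staircases with two minimal points, one of which lies on a coordinate axis.
Huang and Chen~\cite{HC} recently carried that construction over to one-element extensions of matroid ports.

The work closest to ours is that of Csirmaz, Mat\'u\v{s} and Padr\'o~\cite{CMP}.
They computed $\kappa$ for staircases with two minimal points, for staircases of height one under a condition on the widths, and for regular staircases with equal width and height.
They found matching schemes in a few cases, notably for regular staircases of height one.
To our knowledge, the value of $\sigma$ has otherwise remained open for these families.
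For long regular staircases of width $w$ and height $h$ with $1<h<w$, we know of no earlier formula even for $\kappa$.

We prove that the Shannon bound is attained on four families, through the following results.
\begin{itemize}
\item \textbf{A lower bound for arbitrary heights.}
We prove one inequality for each run of consecutive steps of width at least two.
It contains the known bounds for the three kinds of staircases above, which are our Cases~I--III.
It also gives a new bound in Case~IV, where $i$ members of the first class and $j$ of the second are qualified when $\lfloor i/w\rfloor+\lfloor j/h\rfloor\ge m$.
\item \textbf{Linear schemes for the four cases.}
In Cases~I and~II the two classes evaluate polynomials whose leading coefficients are tied together.
In Case~III the dealer picks a bivariate polynomial from an ideal, and a share is its restriction to a line modulo the image of a differential operator.
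In Case~IV a share is the restriction of such a polynomial to fibers of a singular curve.
\item \textbf{Exact optimal ratios.}
In all four cases $\kappa=\sigma=\lambda$, and the infimum is attained.
In Case~IV, for $w\ge h$ and $w,m\ge2$, the common value is
\[
\frac{(2w-1)(mw-1)}{(2w-1)(w+m-2)+(m-2)(h-1)(w-1)}.
\]
\end{itemize}

Several of our tools have a history in secret sharing.
Derivatives were used by Tassa~\cite{Tassa}, bivariate interpolation by Tassa and Dyn~\cite{TD}, and algebraic curves by Chen and Cramer~\cite{CC}.
The layers in Case~II follow the idea of combining ramp schemes, as in~\cite{FHKP}.
The last step of Case~IV is the averaging method of Stinson~\cite{Stinson}.

Section~\ref{sec:prelim} fixes the model.
The lower bounds are proved in Section~\ref{sec:bounds} and matched in Section~\ref{sec:constructions}.
Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

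The participants form two disjoint classes $N_1,N_2$ of sizes $n_1,n_2$.
We write a set of participants as $X=I\cup J$ with $I\subseteq N_1$ and $J\subseteq N_2$, and call $(|I|,|J|)$ its \emph{type}.

\begin{definition}[Staircase~\cite{CMP}]
Let $0\le i_0<\cdots<i_m\le n_1$ and $n_2\ge j_0>\cdots>j_m\ge0$, where $m\ge1$.
In the bipartite access structure $\Gamma$ with this staircase, a set of type $(i,j)$ is qualified if $i\ge i_k$ and $j\ge j_k$ for some $k$.
For $1\le k\le m$, the $k$-th step has width $w_k=i_k-i_{k-1}$ and height $h_k=j_{k-1}-j_k$.
The staircase is regular if its widths are all equal and its heights are all equal.
\end{definition}

The minimal qualified sets have the types $(i_k,j_k)$.
Every unqualified set is contained in a set of one of the types
\begin{equation}\label{eq:max}
(i_k-1,\,j_{k-1}-1)\quad(1\le k\le m),\qquad (i_0-1,\,n_2),\qquad (n_1,\,j_m-1).
\end{equation}
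We call a set of the first kind a \emph{corner set} of step $k$.
The last two types occur only when $i_0\ge1$ and $j_m\ge1$, respectively.

A \emph{scheme} for $\Gamma$ consists of finitely valued random variables: a nonconstant secret and one share per participant.
The shares of a qualified set determine the secret, and the shares of an unqualified set are independent of it.
The \emph{information ratio} is the largest entropy of a share divided by the entropy of the secret.

In a \emph{linear} scheme the dealer chooses a uniform \emph{word} from a finite-dimensional space over a finite field $\F$.
The shares are linear functions of the word, and the secret is its image under a linear map $\sct$ onto a space $S$.
Let $K(X)$ be the space of words whose shares vanish on $X$.

\begin{lemma}[Kernel criterion]\label{lem:kernel}
Suppose that $\sct(K(X))=0$ for all sets $X$ of the types $(i_k,j_k)$, and that $\sct(K(X))=S$ for all sets of the types \eqref{eq:max}.
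Then the maps form a scheme for $\Gamma$.
\end{lemma}
\begin{proof}
Given the shares of $X$, the word is uniform on a coset of $K(X)$.
The secret is then uniform on a coset of $\sct(K(X))$.
Recovery passes to supersets, and independence passes to subsets.
\end{proof}

Unless stated otherwise, each class is identified with a set of distinct nonzero elements of $\F$.
We put
\[
P_I(x)=\prod_{\alpha\in I}(x-\alpha),\qquad Q_J(y)=\prod_{\beta\in J}(y-\beta).
\]
The \emph{bidegree} of a polynomial is its pair of degrees in $x$ and $y$.
Bidegree \emph{at most} $(r,s)$ and bidegree \emph{below} $(r,s)$ are meant coordinatewise.

In Case~IV we regard polynomials of bidegree at most $(r,s)$ as the sections of $\cO(r,s)$ on $\PP^1\times\PP^1$.
We need one standard fact.

\begin{lemma}\label{lem:lift}
Let $C\subset\PP^1\times\PP^1$ be a curve of bidegree $(r_0,s_0)$, not necessarily reduced.
If $r=r_0-1$ or $s=s_0-1$, then every section of $\cO_C(r,s)$ is the restriction of a polynomial of bidegree at most $(r,s)$.
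\end{lemma}
\begin{proof}
The obstruction to lifting lies in $H^1(\cO(r-r_0,s-s_0))$.
This group vanishes by the K\"unneth formula, because $\cO_{\PP^1}(-1)$ has no cohomology.
\end{proof}

\section{A Family of Entropy Inequalities and Lower Bounds}\label{sec:bounds}

\subsection{A Family of Entropy Inequalities}

Let $0$ denote the secret.
Consider a polymatroid rank function $\rk$ on $\{0\}\cup N_1\cup N_2$ such that $\rk(X\cup\{0\})-\rk(X)$ is $0$ for qualified $X$ and $1$ for unqualified $X$.
By definition, $\kappa(\Gamma)$ is the minimum over such functions of the largest rank of a participant.
The entropy function of any scheme, divided by the entropy of the secret, is such a function.

Adjoining $0$ to the sets involved gives two well-known inequalities.
If $X\subseteq Y$ and only $Y$ is qualified, then $\rk(Y)\ge\rk(X)+1$.
If $X$ and $Y$ are qualified and $X\cap Y$ is not, then
\[
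\rk(X)+\rk(Y)\ge\rk(X\cup Y)+\rk(X\cap Y)+1.
\]

Following~\cite{FMPV,CMP}, let $f(i,j)$ be the average rank of the sets of type $(i,j)$.
Put $u=f(1,0)$, $v=f(0,1)$ and $d(i,j)=f(i,j)-f(i-1,j)$.
Averaging over permutations of the two classes gives the following properties.
\begin{itemize}
\item[(P1)] $d(i,j)$ is nonincreasing in both arguments. In particular, $d(i,j)\le u$.
\item[(P2)] If $(i,j)$ is qualified and $(i-1,j)$ is not, then $d(i,j)\ge1$. If also $i<n_1$, then $d(i,j)\ge d(i+1,j)+1$.
\item[(P3)] If $(i-1,j)$ and $(i,j-1)$ are qualified and $(i-1,j-1)$ is not, then $d(i,j-1)\ge d(i,j)+1$.
\end{itemize}
For $i'\le i''$ and $j'\le j''$, telescoping, monotonicity and submodularity also give
\begin{equation}\label{eq:rows}
\sum_{i'<i\le i''}\bigl(d(i,j')-d(i,j'')\bigr)\le f(i',j'')-f(i',j')\le(j''-j')v.
\end{equation}

\begin{lemma}\label{lem:family}
Let $0\le r<t\le m$. Suppose that $i_r\ge1$ and that $w_k\ge2$ for $r<k\le t$. Then
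\begin{equation}\label{eq:family}
u+(v-1)\sum_{k=r+1}^{t}\frac1{w_k-1}+v\sum_{k=r+1}^{t-1}\frac{h_k-1}{w_k+w_{k+1}-1}\ \ge\ t-r+1.
\end{equation}
\end{lemma}
\begin{proof}
For $r<k\le t$, let $W_k=\{i:i_{k-1}<i<i_k\}$.
Let $A_k$ and $B_k$ be the averages over $i\in W_k$ of $d(i,j_{k-1})$ and $d(i,j_{k-1}-1)$, respectively.

Apply \eqref{eq:rows} to the rows $j_{k-1}-1$ and $j_{k-1}$ on the interval $W_k\cup\{i_k\}$.
By (P3), the term $i=i_k$ is at least $1$. Hence
\begin{equation}\label{eq:top}
\frac{v-1}{w_k-1}\ge B_k-A_k .
\end{equation}

Next let $r<k<t$, and consider the interval $W=W_k\cup\{i_k\}\cup W_{k+1}$.
In both rows $j_k$ and $j_{k-1}-1$, the first qualified type has $i=i_k$.
By (P1) and (P2),
\begin{align*}
\sum_{i\in W}d(i,j_k)&\ge w_k(A_{k+1}+1)+(w_{k+1}-1)A_{k+1},\\
\sum_{i\in W}d(i,j_{k-1}-1)&\le w_kB_k+(w_{k+1}-1)(B_k-1).
\end{align*}
Subtracting and using \eqref{eq:rows}, we obtain
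\begin{equation}\label{eq:low}
\frac{(h_k-1)v}{w_k+w_{k+1}-1}\ge A_{k+1}+1-B_k .
\end{equation}
The right-hand sides of \eqref{eq:top} and \eqref{eq:low} add up to $B_t-A_{r+1}+t-r-1$.
By (P1) and (P2) we have $B_t\ge1$ and, since $i_r\ge1$, also $A_{r+1}\le u-1$.
This proves \eqref{eq:family}.
\end{proof}

\subsection{Lower Bounds for the Four Cases}

\begin{thm}\label{thm:lower}
Suppose that all widths are at least $2$. In each of the following cases, $\kappa(\Gamma)\ge\rho$.
\begin{itemize}
\item[\upshape I.] There is one step, of width $w$ and height $h\le w$, and $i_0\ge1$. Here $\rho=2-1/w$.
\item[\upshape II.] All heights are $1$, $i_0\ge1$, and $\rho\le\min_kw_k$, where
\[
\rho=1+\frac{m}{1+\sum_{k=1}^m1/(w_k-1)}.
\]
\item[\upshape III.] $m\ge2$, and all widths and heights equal $w$. Here $\rho=2-1/w$.
\item[\upshape IV.] $m\ge2$, and $(i_k,j_k)=(kw,(m-k)h)$ with $h\le w$. Here
\[
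\rho=\frac{(2w-1)(mw-1)}{(2w-1)(w+m-2)+(m-2)(h-1)(w-1)}.
\]
\end{itemize}
\end{thm}
\begin{proof}
The left-hand side of \eqref{eq:family} increases with $u$ and $v$, so the inequality holds with $u=v=\kappa(\Gamma)$.
Take $t=m$.
Take $r=m-1$ in Cases~I and~III, $r=0$ in Case~II, and $r=1$ in Case~IV.
Each choice has $i_r\ge1$, and solving for $\kappa(\Gamma)$ gives the stated value.
For later use, the inequality in Case~IV reads
\begin{equation}\label{eq:line}
u+\frac{(m-1)(v-1)}{w-1}+\frac{(m-2)(h-1)v}{2w-1}\ge m .
\end{equation}
\end{proof}

\begin{remark}
We claim no novelty for the lower bounds in Cases~I--III; see~\cite{FMPV,CMP}.
The step that Case~IV needs in addition is \eqref{eq:low}, which links consecutive steps of arbitrary height.
\end{remark}

\section{Linear Schemes Attaining the Lower Bounds}\label{sec:constructions}

The four subsections below prove the following theorem, one case at a time.

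\begin{thm}\label{thm:main}
In each case of Theorem~\ref{thm:lower}, there is a linear scheme for $\Gamma$ with information ratio $\rho$.
Consequently $\kappa(\Gamma)=\sigma(\Gamma)=\lambda(\Gamma)=\rho$.
\end{thm}

\subsection{Case I: One Step}

\subsubsection{Construction of the scheme}
Take the labels in $\F_q^\times$, where $q>\max\{n_1,n_2\}$.
Let $\F=\F_{q^2}$ and fix $\omega\in\F\setminus\F_q$.
The dealer chooses the following data uniformly:
\begin{itemize}
\item polynomials $M,A_0,B_0$ of bidegrees below $(w,h)$, $(i_0,h)$ and $(w,j_1)$, respectively;
\item polynomials $G_1(x),\ldots,G_{w-h}(x)$ of degree less than $i_0$;
\item a vector $z\in\F^{w-1}$, a Shamir sharing of $z$ among $N_1$ with threshold $i_1$, and another among $N_2$ with threshold $j_0$.
\end{itemize}
Put $A=A_0+x^{i_0}M$ and $B=B_0+y^{j_1}M$.
A participant $\alpha\in N_1$ receives $A(\alpha,y)$, all the values $G_t(\alpha)$, and a share of $z$.
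A participant $\beta\in N_2$ receives $B(x,\beta)$ and a share of $z$.
Each share has $2w-1$ symbols.

Let $\mathbf a\in\F^w$ list the coefficients of $A(0,y)$, starting with that of $y^{h-1}$, and then the values $G_t(0)$.
Let $\mathbf b\in\F^w$ list the coefficients of $B(x,0)$, starting with that of $x^{w-1}$.
Let $\mu$ be the coefficient of $x^{w-1}y^{h-1}$ in $M$.
The secret is
\[
\sct=\mathbf a+\mathbf b+(\omega\mu,z)\in\F^w .
\]

\subsubsection{Recovery and privacy}
A set of type $(i_0,j_0)$ interpolates $B$ and so learns $M$.
It then interpolates $A_0$ and the $G_t$, and it recovers $z$.
A set of type $(i_1,j_1)$ does the same, starting from $A$.

For a corner set, let $\bar P$ and $\bar Q$ be the quotients in the division of $P_I$ by $x^{i_0}$ and of $Q_J$ by $y^{j_1}$.
They are monic of degrees $w-1$ and $h-1$.
Consider the word with $M=\bar P\bar Q$, $A=P_I\bar Q$, $B=\bar PQ_J$ and all other data zero.
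It lies in $K(X)$, and its secret has first coordinate $P_I(0)+Q_J(0)+\omega\ne0$.
The set is below both thresholds for $z$, so $\sct(K(X))$ also contains every vector $(0,z)$.
Thus $\sct(K(X))=\F^w$.

For type $(i_0-1,n_2)$, take $A_0$ and the $G_t$ to be multiples of $P_I$, with all other data zero.
Then $\mathbf a$ is arbitrary, because $P_I(0)\neq0$.
For type $(n_1,j_1-1)$, take $B_0$ to be a multiple of $Q_J$; then $\mathbf b$ is arbitrary.
Lemma~\ref{lem:kernel} applies, and the ratio is $2-1/w$.

\begin{remark}
Exchanging the classes if necessary, we get $\sigma=2-1/\max\{w,h\}$ for every one-step staircase with $i_0,j_1\ge1$.
The one-step staircases that meet an axis were settled in~\cite{PS,FMPV}.
So $\sigma$ is now known for all bipartite structures with two minimal points.
\end{remark}

\subsection{Case II: Height One}

\subsubsection{Construction of the scheme}
Choose a positive integer $L$ such that all the numbers $g_k=L(\rho-1)/(w_k-1)$ are integers.
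The hypothesis $\rho\le w_k$ says that $g_k\le L$. We also have
\[
L+(w_k-1)g_k=L\rho,\qquad L+\sum_{k=1}^m(L-g_k)=L\rho,
\]
where the second identity is the definition of $\rho$.

Define $\chi$ on $\{i_0,\ldots,i_m\}$ by $\chi(i_k)=L$, and $\chi(s)=g_k$ for $i_{k-1}<s<i_k$.
Split each level set $\{\chi\ge t\}$, $1\le t\le L$, into maximal intervals.
This writes $\chi$ as the sum of the indicator functions of $L\rho$ intervals $[p_\nu,q_\nu]$.
Exactly $L$ of them begin at $i_0$, and we give these the indices $\nu=1,\ldots,L$.

For each $\nu$ the dealer chooses a uniform polynomial $A_\nu(x)$ of degree less than $q_\nu$.
Let $z$ list the coefficients of $x^{s-1}$ in $A_\nu$, for all $\nu$ and all $s\in[p_\nu,q_\nu]$ with $s>i_0$.
Its length is $\sum_{s>i_0}\chi(s)=mL\rho$.

The dealer also chooses $L\rho$ polynomials $B_\nu(y)$ of degree less than $j_0=j_m+m$.
Their coefficients in degrees $j_m,\ldots,j_0-1$ form the vector $Tz$, and their lower coefficients are uniform.
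Each $\alpha\in N_1$ receives all the $A_\nu(\alpha)$, and each $\beta\in N_2$ receives all the $B_\nu(\beta)$.
The secret is
\[
\sct=\bigl(A_\nu(0)+B_\nu(0)\bigr)_{\nu\le L}+\Lambda z\in\F^L .
\]
The square matrix $T$ and the matrix $\Lambda$ are chosen below.
Each share has $L\rho$ symbols.

\subsubsection{Recovery, privacy and field size}
If a polynomial is required to vanish at $i$ given points, then its coefficients in degrees at least $i$ are free and determine the others.
Suppose that $|I|=i\ge i_0$.
The vectors $z$ arising from tuples $(A_\nu)$ that vanish on $I$ therefore form a space $U_I$ of dimension $\sum_{s>i}\chi(s)$.
Likewise, for $|J|=j_k$, the coefficients in degrees at least $j_m$ of the tuples $(B_\nu)$ that vanish on $J$ form a space $V_J$ of dimension $kL\rho$.

For type $(i_k,j_k)$ we have $\dim U_I=(m-k)L\rho$.
So $TU_I\cap V_J=0$ whenever a certain nonzero polynomial in the entries of $T$ does not vanish.
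Over a large enough field, one invertible $T$ works for all these sets.
A word in $K(X)$ then has $z=0$.
Hence $\deg A_\nu<i_0$ for $\nu\le L$, and $\deg B_\nu<j_m$.
These polynomials have at least $i_0$ and $j_m$ roots, respectively, so they are zero and $\sct=0$.

A corner set has type $(i_k-1,j_k)$, and then $\dim U_I=(m-k)L\rho+L$.
Thus $K(X)$ has an $L$-dimensional subspace on which the map to $z$ is injective.
As $\Lambda$ varies, the restriction of $\sct$ to this subspace ranges over all linear maps to $\F^L$.
Its determinant is therefore a nonzero polynomial in $\Lambda$.
Over a large enough field, one $\Lambda$ works for all corner sets.

For type $(i_0-1,n_2)$, let $A_1,\ldots,A_L$ be arbitrary scalar multiples of $P_I$ and let everything else be zero.
Then $z=0$ and the secret is arbitrary.
For type $(n_1,j_m-1)$, use $B_1,\ldots,B_L$ and $Q_J$ in the same way.
Lemma~\ref{lem:kernel} completes Case~II.

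\subsection{Case III: Equal Width and Height}

Let $\F$ have characteristic $p>m$ and more than $\max\{n_1,n_2\}$ elements.
Let $R=\F[\tau]/(\tau^p)$.
The derivation $\partial=d/d\tau$ is well defined on $R$ and satisfies $\partial^p=0$.
It acts coefficientwise on $R[x,y]$. Define
\[
a=x^w-\tau,\qquad b=y^w-\tau,\qquad E=\frac{x^w-y^w}{x-y},\qquad \nabla=1+E\partial .
\]
The operator $\nabla$ is $\F[x,y]$-linear, and it is invertible because $E\partial$ is nilpotent.
The same holds for its specializations $\nabla_\alpha$ at $x=\alpha$ and $\nabla^\beta$ at $y=\beta$.
The product rule gives
\begin{equation}\label{eq:leibniz}
\nabla(a^rb^sg)=a^rb^s\,\nabla g-E\,(ra^{r-1}b^s+sa^rb^{s-1})\,g .
\end{equation}

For $\alpha\in\F^\times$, the element $a(\alpha)$ is a unit of $R$.
Since $x-\alpha$ divides $a-a(\alpha)$, it is a unit modulo every power of $a$.
Similarly, $y-\beta$ is a unit modulo every power of $b$ for $\beta\in\F^\times$.
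Finally, $(\alpha-y)E(\alpha,y)=a(\alpha)-b$, so $E(\alpha,y)$ is a unit modulo $b$.

\subsubsection{Construction of the scheme}
Every $c\in R[x,y]$ has a unique expansion $c=\sum c_{r,s}a^rb^s$ with each $c_{r,s}$ of bidegree below $(w,w)$.
Any bound on the bidegree of $c$ holds for every term of this expansion.

Let $\cV$ consist of the polynomials of bidegree below $(w,w)$ that are congruent to a multiple of $E$ modulo $(a,b)$.
Suppose that $e\in\cV$ and $e\equiv Eg$.
Since $(x-y)E=a-b$, we have $e\equiv Eg(y,y)\equiv Eg(x,x)$.
So the coefficient of $x^{w-1}$ in $e$ is $g(y,y)\bmod b$, and the coefficient of $y^{w-1}$ is $g(x,x)\bmod a$.
It follows that $e\mapsto[e]=g(z,z)$ is a well-defined bijection from $\cV$ to
\[
S=R[z]/(z^w-\tau),
\]
and that every nonzero $e\in\cV$ has degree exactly $w-1$ in each variable.

Let $\fa=(a,b)^m+E\,(a,b)^{m-1}$.
A polynomial $c$ lies in this ideal exactly when $c_{r,s}=0$ for $r+s<m-1$ and $c_{r,s}\in\cV$ for $r+s=m-1$.
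Define
\[
\cC(i,j)=\{c\in\fa:\ c\text{ has bidegree at most }(i_m+w-2-i,\ j_0+w-2-j)\}.
\]
The dealer chooses $c\in\cC(0,0)$. The secret is
\[
\sct(c)=\sum_{k=1}^m\mu_k\,[c_{m-k,k-1}]\in S,\qquad \mu_k=(-1)^k(k-1)!\,(m-k)!\ne0 .
\]
Note that $\sct$ vanishes on $(a,b)^m$ and that $\sct(gc)=g(z,z)\sct(c)$.
The shares of $\alpha\in N_1$ and $\beta\in N_2$ are the cosets
\[
c(\alpha,y)+\nabla_\alpha\bigl(b\,R[y]_{<j_1}\bigr),\qquad
c(x,\beta)+\nabla^\beta\bigl(a\,R[x]_{<i_{m-1}}\bigr),
\]
where a subscript bounds the degree.

The first coset lies in a quotient of $R[y]_{<j_0+w-1}$ whose dimension over $\F$ is $p(j_0+w-1-j_1)=p(2w-1)$.
The same count holds for the second.
Since $\dim_\F S=pw$, the ratio is at most $2-1/w$.
Up to the sign of $\sct$, the construction is symmetric under exchanging the two classes.

Let $g$ have bidegree below $(i_k,j_k)$.
By \eqref{eq:leibniz}, the polynomial $\nabla(a^{m-k}b^kg)$ lies in $\cC(0,0)$.
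If $1\le k\le m-1$, all its shares are zero.
Its secret is then zero as well, because $(m-k)\mu_{k+1}+k\mu_k=0$.
We call sums of such polynomials, with $1\le k\le m-1$, \emph{null words}.

\subsubsection{Recovery}
We show that, modulo null words, a zero share allows us to divide by the corresponding linear factor.

\begin{lemma}\label{lem:divide}
\begin{itemize}
\item[\upshape(a)] If $c\in\cC(i_k,0)$, then $c_{r,s}=0$ whenever $s<k$.
If $c\in\cC(0,j_k)$, then $c_{r,s}=0$ whenever $r<m-k$.
\item[\upshape(b)] Let $g\in R[y]$ and $1\le k\le m$. If $b\mid g$ and $b^{k-1}\mid\nabla_\alpha g$, then $b^k\mid g$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The $x$-degree of $c\in\cC(i_k,0)$ is at most $(m-k+1)w-2$, so only terms with $r\le m-k$ occur.
Since $r+s\ge m-1$, the only possible term with $s<k$ is $c_{m-k,k-1}$.
It lies in $\cV$ and has $x$-degree at most $w-2$, so it is zero.
The second claim is symmetric.

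(b) Suppose that $g=b^sg'$ with $1\le s<k$.
By \eqref{eq:leibniz}, $b$ divides $sE(\alpha,y)g'$.
Both $s$ and $E(\alpha,y)$ are units modulo $b$, so $b\mid g'$.
Now use induction on $s$.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $c=P_IQ_Jc'$, where $(i,j)=(|I|,|J|)$ and $c'\in\cC(i,j)$.
Suppose that the share of $c$ at $\alpha\in N_1\setminus I$ is zero.
Suppose also that either $i<i_{m-1}$, or $i<i_m$ and $j\ge j_m$.
Then $c$ differs by a null word from $P_{I\cup\{\alpha\}}Q_Jc''$ for some $c''\in\cC(i+1,j)$.
\end{lemma}
\begin{proof}
Put $g=\nabla_\alpha^{-1}c'(\alpha,y)$.
The hypothesis says that $P_I(\alpha)Q_Jg\in b\,R[y]_{<j_1}$.
Since $Q_J$ is monic and is a unit modulo $b$, we get $b\mid g$ and $\deg g<j_0-j$.

Let $k\ge1$ be the least index with $i<i_k$.
Then $b^{k-1}\mid c'$; this is trivial for $k=1$ and follows from Lemma~\ref{lem:divide}(a) otherwise.
By Lemma~\ref{lem:divide}(b), we can write $g=b^kg'$, and $\deg g'<j_k-j$.

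If $j\ge j_k$, then $g=0$ and we put $n=0$.
Otherwise the assumptions force $k\le m-1$, and we put
\[
n=\nabla\bigl(a^{m-k}b^k\,a(\alpha)^{k-m}g'(y)\bigr).
\]
In both cases $n\in\cC(i,j)$ and $n(\alpha,y)=c'(\alpha,y)$.
Moreover $P_IQ_Jn$ is a null word, because in the second case $P_IQ_Jg'$ has bidegree below $(i_k,j_k)$.

Write $c'-n=(x-\alpha)c''$.
As $a^m\in\fa$, the factor $x-\alpha$ is a unit modulo $\fa$.
Hence $c''\in\fa$, and so $c''\in\cC(i+1,j)$.
\end{proof}

By symmetry, the same conclusion holds for $\beta\in N_2\setminus J$ if either $j<j_1$, or $j<j_0$ and $i\ge i_0$.

Let $X$ have type $(i_k,j_k)$ and let $c\in K(X)$.
If $k\ge1$, apply the lemma first to the members of $J$ and then to those of $I$.
If $k=0$, use the opposite order.
The conditions hold at every stage.
We find that $c$ differs by a null word from $P_IQ_Jc'$ with $c'\in\cC(i_k,j_k)$.
By Lemma~\ref{lem:divide}(a), $c'$ is a multiple of $a^{m-k}b^k$.
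Therefore $\sct(c)=0$.

\subsubsection{Privacy}
The elements $P_I(z)$ and $Q_J(z)$ are units of $S$.
For a corner set of step $k$ and any $e\in\cV$, the polynomial $P_IQ_J\,e\,a^{m-k}b^{k-1}$ lies in $K(X)$.
Its secret $\mu_kP_I(z)Q_J(z)[e]$ ranges over $S$.

For type $(i_0-1,n_2)$, take $c=\nabla\bigl(a^mP_I(x)g(y)\bigr)$ with $g\in R[y]_{<w}$.
This polynomial lies in $\cC(0,0)$ and vanishes at $x=\alpha$ for all $\alpha\in I$.
Its share at every $\beta\in N_2$ is zero, because $\deg(a^{m-1}P_I)<i_{m-1}$.
By \eqref{eq:leibniz}, its secret is $m!\,P_I(z)g(z)$, which ranges over $S$.
Type $(n_1,j_m-1)$ is symmetric, and Lemma~\ref{lem:kernel} completes Case~III.

\subsection{Case IV: $\lfloor i/w\rfloor+\lfloor j/h\rfloor\ge m$}

We construct two schemes that satisfy \eqref{eq:line} with equality, and then combine them.
Both come from one general construction.

\subsubsection{Construction of a scheme from a curve}
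Fix integers $\nu\ge1$ and $\delta\ge0$, and put $e=\nu h+\delta$.
Let $a(x,y)$, $b(y)$ and $C(x,y)$ have bidegrees exactly $(w,\delta)$, $(0,e)$ and $(2w-1,t)$, respectively.
We view them as curves in $\PP^1\times\PP^1$ and impose four conditions.
\begin{itemize}
\item[(C1)] The curves $a=0$ and $b=0$ meet transversally in a set $Z=Z_1\mathbin{\dot\cup}Z_2$ of $we$ affine $\F$-rational points.
\item[(C2)] Along each of these two curves, $C$ vanishes to order exactly $1$ on $Z_1$ and exactly $2$ on $Z_2$. The points of $Z_2$ are singular on $C$.
\item[(C3)] $C$ has no other zero on $a=0$. Its other zeros on $b=0$ form a finite affine set $\Xi$ of total multiplicity $\xi$.
\item[(C4)] Either (i) $t=\nu(h-1)+e$, and each of the $e$ lines forming $b=0$ contains exactly one point of $Z_1$; or (ii) $\nu=1$, $\delta=0$, and each of the $w$ lines forming $a=0$ contains exactly one point of $Z_1$.
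\end{itemize}

\begin{lemma}\label{lem:curve}
Under these conditions, over every sufficiently large finite extension of $\F$, there is a linear scheme for $\Gamma$ whose secret has $|Z_1|$ symbols.
Its shares have $t+m\xi$ symbols in $N_1$ and $\nu(2w-1)$ symbols in $N_2$.
\end{lemma}
\begin{proof}
\emph{Local structure.}
At each $\zeta\in Z$, the functions $a$ and $b$ are local coordinates on the plane.
Let $\fn$ be the maximal ideal of $\cO_{C,\zeta}$.
If $\zeta\in Z_1$, then (C2) gives $\fn=(a)=(b)$.
If $\zeta\in Z_2$, then $C$ has no linear part, and the coefficients of $a^2$ and $b^2$ in its quadratic part are nonzero.
Nakayama's lemma gives $\fn^2=a\fn=b\fn$. Hence
\begin{equation}\label{eq:local}
\fn^{m+1}=a^{m-k}b^k\,\fn\qquad(\zeta\in Z_2,\ 0\le k\le m).
\end{equation}

Let $\cO_\Xi$ be the product of the local rings of $C$ at the points of $\Xi$.
There $b$ is a nonzerodivisor, so $\dim\cO_\Xi/(b^k)=k\xi$.
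Choose linear maps $\varphi_1,\ldots,\varphi_m:\cO_\Xi\to\F^\xi$ such that the common kernel of $\varphi_1,\ldots,\varphi_k$ is $(b^k)$ for every $k$.

\emph{The scheme.}
Give each member of $N_1$ one label $\alpha$ and each member of $N_2$ a set of $\nu$ labels $\beta$.
The labels are nonzero and distinct within each class, and $Q_J$ now denotes the product over all $\nu|J|$ labels of $J$.
Over a large field we can choose them so that
\[
\deg C(\alpha,y)=t,\qquad \deg C(x,\beta)=2w-1,\qquad C(\alpha,\beta)\ne0,
\]
and so that the lines $x=\alpha$ and $y=\beta$ avoid $Z\cup\Xi$.
These lines then cut out pairwise disjoint finite affine subschemes of $C$.

The dealer chooses a uniform polynomial $c$ of bidegree at most
\[
\bigl((m+1)w-2,\ me+\nu(h-1)-1\bigr)
\]
with multiplicity at least $m-1$ on $Z_1$ and at least $m$ on $Z_2$.
For $\zeta\in Z_1$, the quotient $c/b^{m-1}$ lies in $\cO_{C,\zeta}$.
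Its values at the points of $Z_1$ form the secret.

A member of $N_2$ receives $c(x,\beta)\bmod C(x,\beta)$ for each of its labels.
A member $\alpha$ of $N_1$ receives $c(\alpha,y)\bmod C(\alpha,y)$.
In addition, for $1\le k\le m$, the vector $\varphi_k(c)$ is shared among $N_1$ by Shamir's scheme with threshold $kw$.
The sizes are as claimed.

\emph{Recovery.}
Let $X$ have type $(kw,(m-k)h)$, and consider a word in $K(X)$.
Put $D=a^{m-k}b^kP_IQ_J$, which has bidegree $(mw,me)$.
It has finitely many zeros on $C$, so it is a nonzerodivisor there.
Put $g=b$ under (C4)(i) and $g=a$ under (C4)(ii).
We check that $\eta=gc/D$ is regular at every zero of $D$ on $C$.
\begin{itemize}
\item On the lines belonging to $X$, this holds because the shares of $X$ are zero.
\item On $\Xi$, it holds because $\varphi_1(c)=\cdots=\varphi_k(c)=0$ and $a$ is a unit.
\item On $Z_2$, it follows from \eqref{eq:local}, which also shows that $\eta$ vanishes there.
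\item On $Z_1$, $\eta$ is a unit times $c/b^{m-1}$.
\end{itemize}
It remains to show that $\eta$ vanishes on $Z_1$.

Under (i), $\eta$ is a section of $\cO_C(w-2,t-1)$.
By Lemma~\ref{lem:lift}, it is the restriction of a polynomial of $x$-degree at most $w-2$.
Each line of $b=0$ contains $w-1$ points of $Z_2$, so this polynomial vanishes on the whole line.

Under (ii), $\eta$ is a section of $\cO_C(2w-2,h-2)$.
By Lemma~\ref{lem:lift}, it is the restriction of a polynomial of $y$-degree at most $h-2$.
Each line of $a=0$ contains $h-1$ points of $Z_2$, so this polynomial vanishes on the whole line.

In both cases $\eta$ vanishes on $Z_1$, and the secret is zero.

\emph{Privacy.}
Since $i_0=j_m=0$, only corner sets occur in \eqref{eq:max}.
For $\zeta=(x_\zeta,y_\zeta)\in Z_1$, put
\begin{equation}\label{eq:lagrange}
L_\zeta=\frac{a(x,y_\zeta)}{x-x_\zeta}\cdot\frac{b(y)}{y-y_\zeta}.
\end{equation}
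This polynomial has bidegree $(w-1,e-1)$. It vanishes on $Z\setminus\{\zeta\}$ but not at $\zeta$.

For a corner set of step $k$, take $c=L_\zeta\,a^{m-k}b^{k-1}P_IQ_J$.
It satisfies the degree and multiplicity conditions, and it vanishes on the lines of $X$.
We have $\varphi_l(c)=0$ for $l<k$, and we take the zero sharings of these vectors.
For $l\ge k$ the threshold $lw$ exceeds $|I|$, so $\varphi_l(c)$ has a sharing that vanishes on $I$.
This gives a word in $K(X)$ whose secret is nonzero exactly at $\zeta$.
Such secrets span $\F^{Z_1}$, and Lemma~\ref{lem:kernel} applies.
\end{proof}

\subsubsection{Construction of the first curve}
Take $\nu=1$ and $\delta=0$.
Let $a(x)$ and $b(y)$ be monic of degrees $w$ and $h$, each with distinct roots in $\F$, so that $Z$ is a grid.
Since $w\ge h$, we can choose $Z_1$ with exactly one point on each vertical line of the grid and at least one on each horizontal line.
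Then (C1) and (C4)(ii) hold.
With $L_\zeta$ as in \eqref{eq:lagrange} and nonzero constants $\gamma_\zeta$, put
\[
C=(a-b)\sum_{\zeta\in Z_1}\gamma_\zeta L_\zeta .
\]
Both factors vanish on $Z_2$, so $C$ is singular there.
On the vertical line through $\zeta\in Z_1$, and on a horizontal line $y=y_0$ of the grid,
\[
C(x_\zeta,y)=-\gamma_\zeta\,a'(x_\zeta)\frac{b(y)^2}{y-y_\zeta},\qquad
C(x,y_0)=b'(y_0)\,a(x)^2\sum_{\substack{\zeta\in Z_1\\ y_\zeta=y_0}}\frac{\gamma_\zeta}{x-x_\zeta}.
\]
We require, for each $y_0$, that the last sum be nonzero at the points of $Z_2$ on that line, and that its coefficients $\gamma_\zeta$ have nonzero sum.
This excludes finitely many hyperplanes, so it can be arranged over a large field.

Now $C$ has bidegree $(2w-1,2h-1)$, and (C2) holds.
The first formula shows that $C$ has no further zero on $a=0$.
A horizontal line with $r$ points of $Z_1$ carries $(2w-1)-(2w-r)=r-1$ further zeros, all affine.
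So (C3) holds with $\xi=w-h$.
Relative to the secret, the scheme of Lemma~\ref{lem:curve} has share sizes
\begin{equation}\label{eq:first}
(u_1,v_1)=\Bigl(\frac{2w-1+(m-2)(w-h)}{w},\ \frac{2w-1}{w}\Bigr).
\end{equation}

\subsubsection{Construction of the second curve}
Suppose that $w>h\ge2$.
Take $\nu=w$ and $\delta=w-h$, so that $e=wh+w-h$.
Let $\F$ contain $we$ distinct $we$-th roots of unity. Put
\[
a=x^w-y^\delta,\qquad b=y^e-1,\qquad E=\sum_{l=0}^{w-1}(xy^h)^l .
\]
Then
\begin{equation}\label{eq:link}
b\equiv(xy^h-1)E\pmod a ,
\end{equation}
and $Z$ consists of the $we$ points with $y^e=1$ and $(xy^h)^w=1$.
Let $Z_1$ consist of the $e$ points of $Z$ with $xy^h=1$.
Thus (C1) holds, and $E$ vanishes on $Z_2$ and nowhere on $Z_1$.

Obtain $\widetilde E$ from $E$ by replacing one factor $y^\delta$ by $x^w$ in every monomial divisible by $y^\delta$.
Then $\widetilde E\equiv E\pmod a$.
The unchanged monomials have $y$-degree less than $\delta$, and $\delta\le w(h-1)$.
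So $\widetilde E$ has bidegree $(2w-1,w(h-1))$, and it contains $x^{2w-1}y^{w(h-1)}$ with coefficient $1$. Define
\[
C=aE-b\widetilde E .
\]
It has bidegree $(2w-1,t)$ with $t=w(h-1)+e=h(2w-1)$, and the coefficient of $x^{2w-1}y^t$ is $-1$.
In particular (C4)(i) holds.
All of $a,b,E,\widetilde E$ vanish on $Z_2$, so $C$ is singular there.

On a line of $b=0$ we have $C=aE$, which has degree $2w-1$ in $x$.
It has a simple zero at the point of $Z_1$ and double zeros at the $w-1$ points of $Z_2$, and hence no others.

On the affine part of $a=0$ we have $C=-bE$.
By \eqref{eq:link}, this vanishes only on $Z$, to order $1$ on $Z_1$ and to order $2$ on $Z_2$.
The only other point of $a=0$ is $(\infty,\infty)$, and $C$ is nonzero there because it contains the monomial $x^{2w-1}y^t$.

So (C2) and (C3) hold with $\xi=0$.
Lemma~\ref{lem:curve} gives the relative share sizes
\begin{equation}\label{eq:second}
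(u_2,v_2)=\Bigl(\frac{h(2w-1)}{wh+w-h},\ \frac{w(2w-1)}{wh+w-h}\Bigr).
\end{equation}
For $h=1$ this pair is $(1,w)$.
It is then achieved by Shamir's scheme with threshold $mw$, in which each member of $N_2$ holds $w$ shares.

\subsubsection{Combining the two schemes}
Both pairs satisfy \eqref{eq:line} with equality.
For \eqref{eq:first}, the left-hand side is
\[
\frac{2w-1+(m-2)(w-h)+(m-1)+(m-2)(h-1)}{w}=m .
\]
For \eqref{eq:second}, it is
\[
\frac{h(2w-1)+(m-1)(2w-h)+(m-2)(h-1)w}{wh+w-h}=m .
\]

If $w=h$, then $u_1=v_1=\rho$ and the first scheme suffices.
Otherwise $u_1\ge v_1$ and $u_2<v_2$, so some rational convex combination of the two pairs has $u=v$.
Independent copies of the two schemes over a common field, in suitable numbers, realize this combination.
It satisfies \eqref{eq:line} with equality, so $u=v=\rho$.
This finishes the proof of Theorem~\ref{thm:main}.

For example, let $(w,h,m)=(3,2,3)$.
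The secret and the two kinds of shares have $(3,6,5)$ symbols in the first scheme and $(7,10,15)$ symbols in the second.
Five copies of the first and one of the second give the optimal ratio $40/22=20/11$.

\begin{remark}
The structures $\lfloor i/w\rfloor+\lfloor j/h\rfloor\ge m$ with $h>w$ reduce to Case~IV by exchanging the classes.
Those with $m=1$ or $w=h=1$ have ratio $1$, by Shamir's scheme.
So the optimal ratio is determined for all $w$, $h$ and $m$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have determined the optimal information ratio for four families of bipartite access structures.
For staircases with one step, staircases of height one with sufficiently wide steps, and regular staircases with square steps, the known Shannon bounds are attained by linear schemes.
For regular staircases that reach both axes, we proved a closed-form lower bound for every width, height and length, and matched it by combining two schemes on singular curves.
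In all these cases, nonlinear schemes cannot have a smaller ratio.

Our results do not cover every staircase.
Lemma~\ref{lem:family} applies to regular staircases with $1<h<w$ and $m\ge2$ that stop short of an axis, but we have no matching scheme for them in general.
Staircases of height one that violate the condition of Case~II are also not treated.
More broadly, we do not know whether $\kappa=\sigma$ for every bipartite access structure.

\end{document}
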